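# A Short Proof of the Shelah–Stanley Theorem on Polarized Partition Relations Between a Cardinal and its Powerset

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Shelah–Stanley theorem that $2^\lambda$ can be made large while many positive polarized partition relations hold below it. The forcing is a new one, and it avoids a gap in the original argument. It factors as a product along every set of coordinates. One reduction lemma then gives both the preservation of cofinalities and, with the Erdős–Rado theorem, the partition relations.

## §0. INTRODUCTION

In [276, §1], Shelah showed how to add many subsets of $\lambda$ while keeping a positive partition relation below $2^\lambda$. His conditions may have large supports, but an extension may alter fewer than $\lambda$ of the coordinates already in use. Shelah and Stanley [608] stated a version for many cardinals at once, with colourings of $n$-tuples drawn from $\sigma$ blocks. Our purpose is to prove their theorem.

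The ground model data are as follows.

(A) $\lambda<\mu$ are regular, $\lambda^{<\lambda}=\lambda$ and $\mu^\lambda=\mu$.

(B) $K\subseteq[\lambda,\mu]$ is a set of regular cardinals containing $\lambda$ and $\mu$.

The partition relations concern the following cardinals and exponent.

(C) $\sigma<\lambda$ and $\aleph_0\le\kappa\le\kappa_1\le\chi=\chi^\sigma<\tau\le\kappa_2$, where $\kappa_1,\kappa_2$ are successive in $K$.

(D) $2\le n<\omega$ and $m=m(n)=2n+3$.

**Theorem.** *Given (A) and (B), there is a forcing $\mathbf Q$ which adds no sequences of length $<\lambda$ and forces $2^\lambda\ge\mu$. If $2^\theta=\theta^+$ for every cardinal $\theta\in[\lambda,\mu]$, then in addition:*

(a) *$|Q|=\mu$.*

(b) *$\mathbf Q$ preserves cofinalities and cardinals.*

(c) *Whenever (C) and (D) hold and $\tau\to(\kappa)^m_\chi$ in $V$, the relation $((\tau)_\sigma)\to((\kappa)_\sigma)^{((1)_n)}_\chi$ holds in $V^{\mathbf Q}$.*

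**Remarks.**

1. The last relation has the following meaning. Take disjoint blocks $X_i$ $(i<\sigma)$ of size $\tau$, and colour with $\chi$ colours the $n$-element sets that meet each block at most once. Then there are $Y_i\subseteq X_i$ of size $\kappa$ such that, inside $\bigcup_iY_i$, the colour depends only on which blocks are met. (Remark 1 of [608] says "constant". For $\sigma>n$ this must be read as above, since one can colour a set by the blocks it meets.) We have made explicit that $\kappa$ is infinite. Only $\kappa>m$ is used, and for $\kappa\le m$ the hypothesis of (c) says nothing.

2. Shelah [918, §0] reports that there are problems in [608]. Here is one, which explains why we change the forcing. By [608, (1.4)], an extension of a condition $p$ enlarges fewer than $\lambda$ of the $E_\lambda$-classes that $p$ meets. Suppose $\lambda\le\kappa<\kappa_1$ and $\tau<\kappa_2<\mu$. Then some $p$ meets $\tau$ classes. Choose an unused point in each, and regard the generic values at these points as a colouring of $\tau\times\tau$. Every extension of $p$ decides fewer than $\lambda$ values of this colouring. So no extension makes a ground model $\kappa\times\kappa$ rectangle monochromatic, although [608, §2] claims to construct one that does.

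3. The proof below uses no elementary submodels, no $\Delta$-system lemma, and no result of [289] or [608]. Beyond basic forcing, it quotes only the Erdős–Rado theorem. The case $\tau=\kappa_2$ needs no separate treatment. Neither does $\kappa=\kappa_1$, which is included in the statement in [608] but left open in its Remark 5.

4. Several ideas are borrowed. Limiting the number of changes, and separating a highly closed "pure" part of an extension from a small remainder, come from [276] and [608]. Deciding the colours on one transversal and then copying the decision is the plan of [608, §2]. The system in (2.1) is a weak form of the higher-dimensional $\Delta$-systems of [To], [289] and [LH]. Moving one coordinate at a time, as we do there, goes back to [ER1]. To our knowledge, the conditions of (1.2) and the ranks of (1.5) are new. For related results on pairs, see [918] and [1258].

5. References to [608] are to the 1997 preprint. We do not treat $\sigma=\lambda$, which lies outside the Theorem, or the formulation without $K$ in the abstract of the journal version.

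6. We write $p\le q$ when $q$ is stronger, and abbreviate $\{x:e(x)<\nu\}$ to $\{e<\nu\}$, and so on.

## §1. THE FORCING

A condition will give partial information about $\mu$ subsets of $\lambda$. It will also make promises of the form "fewer than $\nu$ points of $B$ will ever be changed".

**(1.1) Context.** If the hypothesis on cardinal exponentiation fails, only the first sentence of the Theorem is asserted, and adding $\mu$ Cohen subsets of $\lambda$ proves it. We therefore assume that hypothesis. Thus $\theta^{<\theta}=\theta$ for every regular $\theta\in[\lambda,\mu]$.

A *level* is a regular cardinal in $[\lambda,\mu]$ that lies in no open interval $(\kappa_1^+,\kappa_2)$ with $\kappa_1,\kappa_2$ successive in $K$. So $\lambda$ and $\mu$ are levels, and for every regular $\xi\in[\lambda,\mu]$ there is a largest level $\le\xi$. If $\kappa_1,\kappa_2$ are successive in $K$ and $\kappa_1^+<\kappa_2$, then $\kappa_1^+,\kappa_2$ are successive levels.

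**(1.2) Definition.** There are two kinds of *items*.

- A *bit* is a triple $(x,\gamma,\varepsilon)\in\mu\times\lambda\times2$. It has *support* $\{x\}$ and *height* $0$.
- A *promise* is a pair $(B,\nu)$, where $B\subseteq\mu$ and $\nu<\mu$ is a level. It has support $B$ and height $\nu$.

An item *touches* the points of its support, and any set containing such a point. Promises with empty support are discarded. The set $Q$ consists of the sets $p$ of fewer than $\mu$ items such that:

(a) $p$ never contains both $(x,\gamma,0)$ and $(x,\gamma,1)$;

(b) for every level $\nu$, the items of $p$ of height $<\nu$ have supports of size $<\nu$, and each point is touched by fewer than $\nu$ of them.

We say that $p$ *entails* a bit if it contains it. It entails $(B,\nu)$ if $B$ is covered by the supports of finitely many promises of $p$ of height $\le\nu$. Two conditions *agree on $X$* if they entail the same items with support inside $X$. They are *equivalent* if they agree on $\mu$. We put $p\le q$ when:

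(c) $q$ entails every item of $p$;

(d) $q$ *keeps* every promise $(B,\nu)\in p$, meaning that $p$ and $q$ agree on $B\setminus T$ for some $T$ of size $<\nu$.

Let $\mathbf Q=(Q,\le)$. The *trace* of $(B,\nu)$ on $X$ is $(B\cap X,\nu)$. The trace of a bit on $X$ is the bit itself if it touches $X$, and nothing otherwise. The traces on $X$ of the items of $p$ form a condition $p{\restriction}X$. A *condition on $X$* is one whose supports all lie inside $X$.

**(1.3) Remarks.**

1. A condition entails an item exactly when it entails its traces on $X$ and on $\mu\setminus X$. So agreement on $X$ and on $Y$ implies agreement on $X\cup Y$. Also, $p$ agrees with $p{\restriction}X$ on $X$.

2. If two conditions both entail $(B,\nu)$, then only items of height $<\nu$ matter for their agreement on subsets of $B$. This gives a test for extension. Suppose $p\subseteq q\in Q$, and for each $(B,\nu)\in p$, fewer than $\nu$ points of $B$ are touched by items of $q\setminus p$ of height $<\nu$. Then $p\le q$. In particular, adding one item gives an extension whenever the result is in $Q$.

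3. Let $\nu$ be an uncountable level. Join two points when an item of $p$ of height $<\nu$ touches both. The connected components of this graph on $\mu$ are the *$\nu$-components* of $p$. By (1.2)(b) and regularity, they have size $<\nu$.

**(1.4) Proposition.**

(a) *If $p\le q$ and $p$ entails $(B,\nu)$, then $p$ and $q$ agree on $B\setminus T$ for some $T$ of size $<\nu$. The relation $\le$ is a quasi-order, in which equivalent conditions extend each other.*

(b) *For any $X$, we have $p\le q$ if and only if $p{\restriction}X\le q{\restriction}X$ and $p{\restriction}(\mu\setminus X)\le q{\restriction}(\mu\setminus X)$.*

(c) *If $s$ is a condition on $X$ and $p{\restriction}X\le s$, then $p\cup s$ is a condition extending $p$. It agrees with $s$ on $X$ and with $p$ off $X$.*

(d) *Let $(p_j:j<\delta)$ be increasing, with $\delta<\mu$. Its union satisfies (1.2)(b) at all levels $>\delta$, and keeps every promise of height $>\delta$ made by any $p_i$. Hence $\mathbf Q$ is $\lambda$-complete.*

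(e) *If $p$ entails $(S,\theta)$ and $|S|\le\theta$, then up to equivalence there are at most $\theta$ conditions $s$ on $S$ with $p{\restriction}S\le s$.*

*Proof.* For (a), cover $B$ by finitely many promises of $p$ of height $\le\nu$ and unite their exceptional sets. If $p\le q\le r$ and $(B,\nu)\in p$, then $q$ entails $(B,\nu)$. So outside two sets of size $<\nu$, all three conditions agree on $B$, which proves transitivity.

Clause (b) follows from (1.3)(1), and (c) follows from (b). For (d), use the regularity of each level $\nu>\delta$. The exceptional set for a promise of $p_i$ is the union of its exceptional sets for the $p_j$ with $i\le j<\delta$.

In (e), $s$ agrees with $p$ on $S\setminus T$ for some $T\subseteq S$ of size $<\theta$. It is determined up to equivalence by $T$ and the items of $s{\restriction}T$ of height $<\theta$. There are fewer than $\theta$ of these items, chosen from at most $\theta$ candidates, and $\theta^{<\theta}=\theta$. ∎

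From here through (1.9), fix successive levels $\theta<\rho$. By (1.4)(d), only the levels $\le\theta$ obstruct taking unions of chains of length $<\rho$. To deal with them we give each point a rank, which must drop whenever the point is disturbed.

**(1.5) Definition.** A function $e$ whose values are levels $\ge\theta$ is *sparse* if $|\{e<\nu\}|<\nu$ for every level $\nu$. A *ranked condition* is a pair $(p,e)$, where $e$ is sparse with domain $\mu$ and $p\in Q$ entails $(\{e=\nu\},\nu)$ for every level $\nu<\mu$. Its *frozen set* is $\{e=\theta\}$.

A ranked condition $(q,e')$ is a *pure extension* of $(p,e)$ if $p\subseteq q$, $p\le q$, $e'\le e$ pointwise, and:

$(*)$ if $B$ is a singleton or the support of a promise of $p$ of height $\le\theta$, and some item of $q\setminus p$ of height $<\theta$ touches $B$, then $\sup e'[B]<\sup e[B]$.

Pure extension is transitive, and frozen sets grow along it. Ranks cannot drop below $\theta$, so $(*)$ and (1.3)(2) show that *$p$ and $q$ agree on the frozen set of $(p,e)$.*

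Every $p$ is ranked by the constant function $\mu$. More generally, for any sparse $e$ on $\mu$, let $p^e$ be $p$ together with the promises $(\{e=\nu\},\nu)$ for $\nu<\mu$. These have disjoint supports, and those of height $<\nu$ lie inside $\{e<\nu\}$. So $p^e\in Q$, and $p\le p^e$ by (1.3)(2). The pair $(p^e,e)$ is ranked, and no item of height $<\theta$ has been added.

**(1.6) Proposition.** *Every purely increasing sequence $((p_j,e_j):j<\delta)$ with $\delta<\rho$ has a pure upper bound.*

*Proof.* Let $p=\bigcup_jp_j$ and $e=\min_je_j$. Every level above $\theta$ is regular and exceeds $\delta$. So $e$ is sparse, and (1.4)(d) takes care of $p$ at those levels.

Let $B$ be a singleton or the support of a promise of some $p_i$ of height $\le\theta$. The ordinals $\sup e_j[B]$ are non-increasing, hence constant from some $k\ge i$ on. By $(*)$, no item of $p\setminus p_k$ of height $<\theta$ touches $B$. For singletons, this gives (1.2)(b) at the levels $\le\theta$. For a promise, it shows that $p$ agrees with $p_k$ on $B$, so $p$ keeps the promise because $p_k$ does.

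Thus $p\in Q$ extends every $p_i$. Each item of $p$ lies in some $p_j$, and $e\le e_j$, so $(*)$ is inherited. Hence $(p^e,e)$ is the required bound. ∎

The next lemma provides room for lowering ranks.

**(1.7) Lemma.** *Suppose $d$ maps a set $T$ into the levels $>\theta$, and $|\{d\le\nu\}|<\nu$ for every level $\nu$. Then there is a sparse $d'$ on $T$ with $d'<d$ everywhere.*

*Proof.* We use induction on $\xi=|T|$, noting that $\xi<\mu$. If $\xi<\rho$, let $d'$ be constantly $\theta$.

Otherwise let $\nu_0$ be the largest level $\le\max(\theta,\operatorname{cf}\xi)$. The set $T_0=\{d\le\nu_0\}$ has size $<\nu_0\le\xi$. Split $T\setminus T_0$ into $\operatorname{cf}\xi$ sets of size $<\xi$. Apply the induction hypothesis to each of them and to $T_0$. Then, outside $T_0$, raise all values below $\nu_0$ to $\nu_0$.

The resulting $d'$ is still below $d$. For $\nu\le\nu_0$, only $T_0$ contributes to $\{d'<\nu\}$. For a level $\nu>\nu_0$ we have $\nu>\operatorname{cf}\xi$, so $\{d'<\nu\}$ is a union of fewer than $\nu$ sets of size $<\nu$. ∎

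**(1.8) Proposition.** *Let $(p,e)$ be ranked, with frozen set $F$, and let $p\le q$. Then $(p,e)$ has a pure extension $(p',e')$ with $q{\restriction}(\mu\setminus F)\le p'{\restriction}(\mu\setminus F)$.*

*Proof.* Replacing $q$ by $p\cup(q{\restriction}(\mu\setminus F))$, we may assume that $p\subseteq q$ and that they agree on $F$. Call a $\rho$-component $C$ of $q$ *active* if $p$ and $q$ disagree on $C$. For such $C$, let $d(C)$ be the least level $\nu$ such that they disagree on $C\cap\{e\le\nu\}$. Then $d(C)>\theta$.

For each level $\nu>\theta$, the two conditions agree on $\{e=\nu\}\setminus T_\nu$ for some $T_\nu$ of size $<\nu$. For $\nu<\mu$ this is (1.4)(a). For $\nu=\mu$ it holds because $q$ touches fewer than $\mu$ points. Every $C$ with $d(C)\le\nu$ meets $T_\nu\cup\{e<\nu\}$, so there are fewer than $\nu$ such $C$. Hence (1.7) gives a sparse $d'<d$ on the set of active components. Put
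$$e'(x)=\begin{cases}\min(e(x),d'(C))&\text{if $x$ lies in an active component $C$,}\\ e(x)&\text{otherwise.}\end{cases}$$
Components have size $<\rho$, so $e'$ is sparse. Let $Z=\{e'<e\}$.

The conditions $p$ and $q$ agree on $C\setminus Z$ for every component $C$. Indeed, if $C$ is active, then $C\setminus Z=C\cap\{e\le d'(C)\}$ and $d'(C)<d(C)$. An item of $q$ of height $<\theta$ has its support inside one component, so its trace on $\mu\setminus Z$ is entailed by $p$. Replace each item of $q\setminus p$ of height $<\theta$ by its trace on $Z$. The result is a condition $q'\supseteq p$ equivalent to $q$.

Any $B$ as in $(*)$ lies inside one component $C$. If an item of $q'\setminus p$ of height $<\theta$ touches $x\in B$, then $x\in Z$. So $C$ is active and
$$\sup e'[B]\le d'(C)<e(x)\le\sup e[B].$$
Therefore $p'=(q')^{e'}$ is as required. ∎

Let $D\subseteq Q$ be open. We say that $S$ *reduces $D$ over $p$* if every condition $s\ge p{\restriction}S$ on $S$ has an extension $t$ on $S$ with $p\cup t\in D$. By (1.4)(b) and (c), this remains true if $S$ is enlarged, or if $p$ is replaced by an extension agreeing with $p$ on $S$. It also implies that the members of $D$ of the form $p\cup t$ are predense above $p$: given $q\ge p$, take $s=q{\restriction}S$ and consider $q\cup t$.

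**(1.9) Lemma.** *Let $p\in Q$, let $\xi<\rho$, and let $D_\zeta$ $(\zeta<\xi)$ be dense open sets. There are $p^*\ge p$ and sets $S_\zeta$ of size $\le\theta$ such that $p^*$ entails $(S_\zeta,\theta)$ and $S_\zeta$ reduces $D_\zeta$ over $p^*$.*

*Proof.* Let a ranked condition $(p_0,e_0)$ and one dense open set $D$ be given. It suffices to find a pure extension over which $D$ is reduced by a subset of its frozen set of size $\le\theta$. Further pure extensions preserve this, so (1.6) then lets us treat the $D_\zeta$ in turn.

We build a purely increasing sequence $(p_j,e_j)$, for $j\le\theta$, with frozen sets $F_j$. We also build increasing sets $S_j\subseteq F_j$, with $S_0=\emptyset$ and $|S_j|<\theta$ for $j<\theta$. At limits we use (1.6) and take the union of the earlier $S_j$.

A *task of stage $i$* is a condition $s\ge p_i{\restriction}S_i$ on $S_i$. By (1.4)(e), each stage has at most $\theta$ tasks up to equivalence. The usual bookkeeping lets us treat each of them at some stage $j$ with $i\le j<\theta$.

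Suppose $s$ is treated at stage $j$. Since $p_j$ agrees with $p_i$ on $S_i$, the condition $p_j\cup s$ extends $p_j$. Choose $q_j\in D$ above it. By (1.4)(a), $q_j$ agrees with $p_j$ on $F_j\setminus T$ for some $T\subseteq F_j$ of size $<\theta$. Put
$$S_{j+1}=S_j\cup T,\qquad t_j=q_j{\restriction}S_{j+1},$$
and obtain $(p_{j+1},e_{j+1})$ by applying (1.8) to $q_j$.

We claim that $S_\theta$ reduces $D$ over $p_\theta$. First, $q_j\le p_\theta\cup t_j$. Indeed, the two sides agree on $S_{j+1}$, both agree with $p_j$ on $F_j\setminus S_{j+1}$, and off $F_j$ the inequality comes from (1.8). So $p_\theta\cup t_j\in D$.

Now let $s\ge p_\theta{\restriction}S_\theta$ be a condition on $S_\theta$. By (1.4)(a) and the regularity of $\theta$, it agrees with $p_\theta$ on $S_\theta\setminus S_i$ for some $i<\theta$. Then $s{\restriction}S_i$ is a task of stage $i$, treated at some stage $j$. We have $s{\restriction}S_{j+1}\le t_j$. On $S_i$ this holds by construction, and on $S_{j+1}\setminus S_i$ it holds because $s$ agrees there with $p_j$. So $t=s\cup t_j$ extends $s$, and $p_\theta\cup t\ge p_\theta\cup t_j$ lies in $D$. ∎

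**(1.10) Proposition.** *The forcing $\mathbf Q$ has size $\mu$, adds no sequences of length $<\lambda$, preserves cofinalities, and forces $2^\lambda\ge\mu$.*

*Proof.* The first assertion follows from $\mu^{<\mu}=\mu$, and the second from (1.4)(d).

If some cofinality changes, there are regular $\xi<\xi'$ and a condition $p$ forcing that some $\dot f:\xi\to\xi'$ is cofinal. The first two assertions give $\lambda\le\xi<\xi'\le\mu$. Let $\theta$ be the largest level $\le\xi$, and $\rho$ the next level, so that $\xi<\rho$. Apply (1.9) to the sets of conditions deciding the values $\dot f(\zeta)$. By (1.4)(e) and predensity, $p^*$ leaves at most $\theta$ possibilities for each value. So it forces the range of $\dot f$ into a ground model set of size $\le\xi$, a contradiction.

Finally, each point is touched by fewer than $\lambda$ bits of a given condition, and single bits can be added by (1.3)(2). By density, the generic bits define $\mu$ distinct functions from $\lambda$ to $2$. ∎

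This establishes all of the Theorem except (c).

## §2. THE PARTITION RELATIONS

We prove (c) in the following form.

**Lemma.** *Let $\kappa_1,\kappa_2$ be successive in $K$, let $\sigma<\lambda$, $\kappa_1\le\chi$ and $2\le n<\omega$. Suppose that $\eta=\chi^{+(2n+2)}$ is less than $\kappa_2$. Then $\mathbf Q$ forces*
$$((\eta)_\sigma)\to((\kappa_1)_\sigma)^{((1)_n)}_\chi.$$

To deduce (c), recall the standard fact that $\chi^{+k}\not\to(k+2)^{k+1}_\chi$ for all $k<\omega$. For $k=0$ the identity is a witness. Given a witness $g$ for $k$, choose injections $f_\beta:\beta\to\chi^{+k}$ for $\beta<\chi^{+(k+1)}$. Colouring $u\cup\{\beta\}$, where $u\subseteq\beta$, by $g(f_\beta[u])$ gives a witness for $k+1$.

Taking $k=2n+2$, we see that the hypothesis of (c) implies $\eta<\tau\le\kappa_2$. Since $\kappa\le\kappa_1$, the Lemma gives (c).

We turn to the proof of the Lemma. Let $\theta=\kappa_1^+$ and $\rho=\kappa_2$, which are successive levels. We may assume that $\sigma\ge n$ and that the blocks are $\{i\}\times\eta$. Fix $p\in Q$ and a name $\dot c$ for a colouring. For $a\in[\sigma]^n$ and $u\in[\eta]^n$, let $\dot c(a,u)$ name the colour of the set obtained by pairing the elements of $a$ and $u$ in increasing order.

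Let $D_u$ consist of the conditions that decide $\dot c(a,u)$ for all $a$. It is open, and dense by $\lambda$-completeness. As $\eta<\rho$, (1.9) supplies $p^*\ge p$ and sets $S_u$ for all $u\in[\eta]^n$.

Enlarge each $S_u$ to a union of $\theta$-components of $p^*$ of size exactly $\theta$. Then add to $p^*$ the promise $(\bigcup_uS_u,\theta)$, whose support has size $<\rho$. This changes neither the $\theta$-components nor what $p^*$ entails on the original sets $S_u$. We now have:

(1) $S_u$ is a union of $\theta$-components of $p^*$, the condition $p^*$ entails $(S_u,\theta)$, and $S_u$ reduces $D_u$ over $p^*$.

### (2.1) The system of supports

Choose bijections $x_u:\theta\to S_u$, and let $h_{u,v}=x_v\circ x_u^{-1}$. A bijection between subsets of $\mu$ carries conditions on one to conditions on the other, preserving entailment and order. The *pattern* of a pair $(u,v)$ is the isomorphism type of $(u\cup v,<,u,v)$.

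**Proposition.** *There is $H\subseteq\eta$ of order type $\theta$ such that the following hold for $u,v\in[H]^n$.*

(2) *$h_{u,v}(p^*{\restriction}S_u)$ is equivalent to $p^*{\restriction}S_v$. If $s\ge p^*{\restriction}S_u$ is a condition on $S_u$ and $p^*\cup s\Vdash\dot c(a,u)=\varepsilon$, then $p^*\cup h_{u,v}(s)\Vdash\dot c(a,v)=\varepsilon$.*

(3) *The set $E(u,v)=\{(\alpha,\beta):x_u(\alpha)=x_v(\beta)\}$ depends only on the pattern of $(u,v)$.*

*Proof.* Let $p_u=x_u^{-1}(p^*{\restriction}S_u)$. This is a condition on $\theta$ entailing $(\theta,\theta)$. It is determined up to equivalence by its items of height $<\theta$, so there are at most $2^\theta$ possibilities for its class.

The *type* of $u$ consists of this class and the set of triples $([s],a,\varepsilon)$ such that $s\ge p_u$ is a condition on $\theta$ and $p^*\cup x_u(s)\Vdash\dot c(a,u)=\varepsilon$. Here $[s]$ is the equivalence class of $s$. By (1.4)(e), and since $\theta\le\chi^+$, there are at most $2^{\chi^+}=\chi^{++}$ types.

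Colour $z\in[\eta]^{2n}$ by the type of its first $n$ elements together with all the sets $E(u,v)$ for $u,v\in[z]^n$, listed according to the positions of $u,v$ in $z$. This uses at most $\chi^{++}$ colours.

The Erdős–Rado theorem [ER2] states that $\beth_{k-1}(\xi)^+\to(\xi^+)^k_\xi$ for infinite $\xi$ and $1\le k<\omega$. With $\xi=\chi^{++}$ and $k=2n$, the left side is $\eta$. So there is a homogeneous $H$ of order type $\theta$. Every subset of $H$ of size $\le2n$ is an initial segment of a member of $[H]^{2n}$, and (2) and (3) follow. ∎

Choose sets $Y_i\subseteq H$ $(i<\sigma)$ of order type $\kappa_1$, with $Y_i$ entirely below $Y_j$ for $i<j$. Do this so that no two points of $Y=\bigcup_iY_i$ are adjacent in $H$.

Let $J$ be the set of $u\in[Y]^n$ meeting each $Y_i$ at most once, so that $|J|=\kappa_1<\theta$. For $u\in J$, let $a(u)=\{i:u\cap Y_i\ne\emptyset\}$ and $\bar u=\{\min Y_i:i\in a(u)\}$.

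**Claim 1.** *For $u,v\in J$, the maps $h_{u,\bar u}$ and $h_{v,\bar v}$ coincide on $S_u\cap S_v$.*

*Proof.* Assume $x_u(\alpha)=x_v(\beta)$. We must show that $x_{\bar u}(\alpha)=x_{\bar v}(\beta)$.

Suppose that $u$ and $v$ meet some $Y_i$ in different points $y\in u$ and $z\in v$. By symmetry, assume $y<z$. Obtain $v'$ from $v$ by replacing $z$ with $y$, and obtain $v''$ by replacing $z$ with its successor in $H$.

The pairs $(u,v)$ and $(u,v'')$ have the same pattern, so $x_{v''}(\beta)=x_u(\alpha)=x_v(\beta)$. The pairs $(v,v'')$ and $(v',v)$ also have the same pattern, so $x_{v'}(\beta)=x_v(\beta)$. We may therefore replace $v$ by $v'$, which does not change $\bar v$.

After finitely many such steps, $u\cup v$ meets each $Y_i$ at most once. Then $(u,v)$ and $(\bar u,\bar v)$ have the same pattern, and (3) applies. ∎

Partition $W=\bigcup_{u\in J}S_u$ into *cells*, putting two points in the same cell when they belong to the same sets $S_v$ $(v\in J)$.

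**Claim 2.** *For $u\in J$, the set $S_u$ is a union of finitely many cells.*

*Proof.* By (3), whether $x_u(\alpha)\in S_v$ depends only on $\alpha$ and the pattern of $(u,v)$. So the cell of $x_u(\alpha)$ is determined by a set of patterns, and there are only finitely many patterns. ∎

### (2.2) Completing the proof

There are fewer than $\lambda$ sets $\bar u$. Treat them in turn, starting from $r=p^*$. At the step for $\bar u$, use (1) to find a condition $t\ge r{\restriction}S_{\bar u}$ on $S_{\bar u}$ with $p^*\cup t\in D_{\bar u}$, and replace $r$ by $r\cup t$. Take unions at limits.

The final $r\ge p^*$ satisfies $p^*\cup(r{\restriction}S_{\bar u})\in D_{\bar u}$ for every $u\in J$. Let $\varepsilon_{a(u)}$ be the value this condition gives to $\dot c(a(u),\bar u)$, and put
$$s_u=h_{\bar u,u}(r{\restriction}S_{\bar u}).$$
By (2),

(4) $p^*{\restriction}S_u\le s_u$, and $p^*\cup s_u\Vdash\dot c(a(u),u)=\varepsilon_{a(u)}$.

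By Claim 1, $s_u$ and $s_v$ have the same restriction to $S_u\cap S_v$. For each cell $Z$ we may therefore define $s_Z=s_u{\restriction}Z$, using any $u\in J$ with $Z\subseteq S_u$. Let
$$r^*=p^*\cup\bigcup\{s_Z:Z\text{ is a cell}\}.$$

**Claim 3.** *The set $r^*$ is a condition, and $p^*\cup s_u\le r^*$ for every $u\in J$.*

*Proof.* There are at most $\kappa_1$ cells, so $|r^*|<\mu$. The cells are disjoint, so each point is touched only by items of $p^*$ and of at most one $s_Z$. Together with (4), this gives (1.2)(a) and (b). By Claim 2, (4) and (1.3)(1), $r^*$ agrees with $s_u$ on $S_u$. It agrees with $p^*$ off $W$.

We check that $r^*$ keeps each promise $(B,\nu)\in p^*$.

Suppose $\nu<\theta$. By (1), $B$ is either disjoint from $W$ or contained in some $S_u$ with $u\in J$. In the first case nothing has changed on $B$. In the second, the promise is kept because $p^*{\restriction}S_u\le s_u$.

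Suppose $\nu\ge\theta$. By (1) and (1.4)(a), each $s_u$ agrees with $p^*$ on $S_u\setminus T_u$ for some $T_u$ of size $<\theta$. The set $T=\bigcup_{u\in J}T_u$ has size $<\theta$, since $|J|<\theta$. The trace on $\mu\setminus T$ of every item of $r^*$ is entailed by $p^*$. So $r^*$ agrees with $p^*$ off $T$, and again the promise is kept.

Thus $p^*\le r^*$. Since $r^*$ agrees with $s_u$ on $S_u$, (1.4)(b) gives $p^*\cup s_u\le r^*$. ∎

By (4) and Claim 3, $r^*$ forces $\dot c(a(u),u)=\varepsilon_{a(u)}$ for all $u\in J$. In other words, it forces the sets $\{i\}\times Y_i$ to witness the partition relation for $\dot c$. As $r^*\ge p$ and $p$ was arbitrary, the Lemma follows, and with it the Theorem. ∎
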